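\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\h}{{\cal H}}
\newcommand{\bb}{{\cal B}}
\newcommand{\R}{{\bf R}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\eop}{\hfill $\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof of the Groenewold-Van~Hove theorem for $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the strong no-go theorem for
the Poisson algebra of polynomials on $\R^{2n}$, in the form
established by Gotay. The proof concerns one operator,
$\q(p^2)-\q(p)^2$. Dirac's rule prevents it from being a scalar, and
irreducibility forces it to be one. Neither the Stone-Von~Neumann
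theorem nor the metaplectic representation is used, and no product of
operators has to be brought into normal order.
\end{abstract}


\section{Introduction}

Groenewold's theorem \cite{Gr} says that Dirac's correspondence between
Poisson brackets and commutators cannot hold for all polynomials on
$\R^{2n}$ if the positions and momenta are to act irreducibly. There
are two things to prove. A ``weak'' no-go theorem, which is algebraic,
excludes quantizations obeying certain Von~Neumann rules such as
$\q(p^2)=\q(p)^2$. The ``strong'' theorem removes this proviso, and
here one has to deal with unbounded operators. Van~Hove \cite{vH} did
so under an additional hypothesis; expositions such as \cite{Gi} retain
one, in the form of a strong commutativity axiom. Gotay \cite{Go} showed
that no such hypothesis is needed.

We know of two proofs at this level of generality. The one in \cite{Go}
first passes to the Schr\"odinger representation. It then identifies
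the quantization of the quadratic polynomials with the metaplectic one,
by means of a result of Flato and Simon \cite{FS}, Nelson's analytic
vector theorem, two lemmas on closures, and an unbounded Schur lemma.
Finally it derives the cubic Von~Neumann rules and expands both sides
of Groenewold's identity $\{q^3,p^3\}=3\{q^2p,p^2q\}$. The second proof,
due to Gotay and Grabowski \cite{GG}, covers all nilpotent basic
algebras. It avoids the Stone-Von~Neumann theorem but keeps the rest of
this analysis. It goes on to show that a quantization would yield a Lie
algebra isomorphism onto a Weyl algebra, and excludes this by studying
ideals of finite codimension.

In this paper we shorten both halves of the argument. In \S3 we show
that the single rule $\q(p^2)=\q(p)^2+cI$ is already contradictory. The
proof uses only commutators with powers of $\q(p)$, and needs no
formula for $\q(q^2)$ or $\q(q^3)$. In \S4 we obtain this rule from
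irreducibility, by applying the ordinary Schur lemma to the projection
onto a graph. Beyond the definitions, all we require is the unitary
group generated by a self-adjoint operator and the identity theorem for
real-analytic functions. The proof is the same for every $n$. The
origins of its ingredients are recorded in \S5.


\section{Background}

Let $P$ be the algebra of real polynomials in
$q_1,\ldots,q_n,p_1,\ldots,p_n$, where $n\geq1$, with the bracket
\[\{f,g\}=\sum_{j=1}^n\left(\frac{\partial f}{\partial p_j}
\frac{\partial g}{\partial q_j}-\frac{\partial f}{\partial q_j}
\frac{\partial g}{\partial p_j}\right).\]
We abbreviate $q=q_1$ and $p=p_1$. The polynomials of degree at most
one form the Heisenberg algebra ${\rm h}(2n)$.

Let $D$ be a dense subspace of a separable complex Hilbert space
$\h\neq\{0\}$, whose inner product is linear in the second argument.
Write $\Op(D)$ for the set of symmetric operators $D\to D$. A vector
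$\psi\in D$ is \emph{analytic} for $A\in\Op(D)$ if
$\sum_k\|A^k\psi\|\,t^k/k!$ converges for some $t>0$ or, equivalently,
if there are $M,C>0$ with
\begin{equation}
\|A^k\psi\|\leq MC^k\,k!\qquad(k=0,1,2,\ldots).
\label{eq:an}
\end{equation}

The axioms are those of \cite[Def.~1]{Go}.

\begin{defn}
A {\rm quantization} of $P$ is a linear map $\q:P\to\Op(D)$ with the
following properties.
\begin{enumerate}
\item[{\rm (Q1)}] $\q(\{f,g\})=\frac{i}{\hbar}[\q(f),\q(g)]$ for all
$f,g\in P$.
\item[{\rm (Q2)}] $\q(1)=I$.
\item[{\rm (Q3)}] $\q(f)$ is essentially self-adjoint on $D$ whenever
$f$ has a complete Hamiltonian vector field.
\item[{\rm (Q4)}] $\q({\rm h}(2n))$ is irreducible.
\item[{\rm (Q5)}] The vectors in $D$ which are analytic for each member
of
\[\bb=\{\q(q_1),\ldots,\q(q_n),\q(p_1),\ldots,\q(p_n)\}\]
are dense in $\h$.
\end{enumerate}
\end{defn}

By (Q3), each $A\in\bb$ has a self-adjoint closure $\bar A$. Condition
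(Q4) has its usual meaning \cite{GGT,GG}: \emph{a bounded operator which
commutes with $e^{it\bar A}$ for all $A\in\bb$ and $t\in\R$ is a
scalar.} In \cite{Go} it is phrased as the irreducibility of the
representation of the Heisenberg group which these unitaries generate;
by Schur's lemma this is the same condition.\footnote{It also makes no
difference if $A$ is allowed to range over all of $\q({\rm h}(2n))$.
These operators are essentially self-adjoint on $D$ by (Q3), so the
Trotter product formula \cite[Thm.~VIII.31]{RS} expresses their unitary
groups, up to phases, as iterated strong limits of products of the
$e^{it\bar A}$ with $A\in\bb$.}


\section{The Weak No-Go Theorem}

Only (Q1) and (Q2) enter this section, and $D$ may be any nonzero
complex vector space.

\begin{thm}[Weak No-Go Theorem]
If a linear map $\q:P\to{\rm End}(D)$ satisfies {\rm (Q1)} and
{\rm (Q2)}, then $\q(p^2)-\q(p)^2$ is not a scalar.
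\label{thm:weak}
\end{thm}

In particular no quantization of $P$ extends the metaplectic
quantization of the polynomials of degree at most two, since the latter
has $\q(p^2)=\q(p)^2$.

\ms

\noi{\it Proof.} Put $Y=\q(p)$. We first note that if $\q(p^k)-Y^k$ is
a scalar for some $k\geq1$, then
\begin{equation}
k\,\q(p^{k-1}f)=\sum_{j=0}^{k-1}Y^j\,\q(f)\,Y^{k-1-j}
\qquad\mbox{for all }f\in P.
\label{eq:rule}
\end{equation}
Indeed, choose $F\in P$ with $\partial F/\partial q=f$. Then
$\{p^k,F\}=kp^{k-1}f$ and $\{p,F\}=f$. By (Q1) the left side of
(\ref{eq:rule}) is $\frac{i}{\hbar}[Y^k,\q(F)]$, while
$\q(f)=\frac{i}{\hbar}[Y,\q(F)]$. So (\ref{eq:rule}) is the Leibniz
rule for the commutator.

Now suppose that $\q(p^2)-Y^2$ is a scalar. With $k=2$,
(\ref{eq:rule}) reads
\begin{equation}
2\,\q(pf)=Y\q(f)+\q(f)Y.
\label{eq:jordan}
\end{equation}
Taking $f=p$ and then $f=p^2$ gives $\q(p^2)=Y^2$ and $\q(p^3)=Y^3$.
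Hence (\ref{eq:rule}) holds for $k=3$ as well. Let $X=\q(q^2)$. Using
(\ref{eq:jordan}) twice, and (\ref{eq:rule}) with $k=3$ once, we get
\begin{align*}
4\,\q(p^2q^2)&=Y^2X+2\,YXY+XY^2,\\
3\,\q(p^2q^2)&=Y^2X+YXY+XY^2.
\end{align*}
Four times the second line minus three times the first is
\[0=[Y,[Y,X]]=-\hbar^2\,\q(\{p,\{p,q^2\}\})=-2\hbar^2I,\]
which is impossible.\eop


\section{The Strong No-Go Theorem}

It remains to see that irreducibility controls operators which are
defined, and commute with $\bb$, only on $D$.

\begin{prop}
Let $\q$ be a quantization of $P$. If $T\in\Op(D)$ commutes on $D$ with
every member of $\bb$, then $T$ is a scalar.
\label{prop:schur}
\end{prop}

We need one estimate.

\begin{lem}
Let $A,B\in\Op(D)$ satisfy $[A,B]=cI$ for some $c\in{\bf C}$. If
$\psi\in D$ is analytic for $A$, then so is $B\psi$.
\label{lem:an}
\end{lem}

\noi{\it Proof.} For $k\geq1$ we have $A^{2k}B=BA^{2k}+2kcA^{2k-1}$.
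By symmetry, the Cauchy-Schwarz inequality and (\ref{eq:an}),
\begin{align*}
\|A^kB\psi\|^2
&=\langle B^2\psi,A^{2k}\psi\rangle
 +2kc\,\langle B\psi,A^{2k-1}\psi\rangle\\
&\leq M'C^{2k}(2k)!\;\leq\;M'\big((2C)^k\,k!\big)^2,
\end{align*}
where $M'=M(\|B^2\psi\|+|c|\,\|B\psi\|/C)$.\eop

\ms

\noi{\it Proof of Proposition~\ref{prop:schur}.} Let $E\subseteq D$ be
the subspace of vectors which are analytic for each member of $\bb$. It
is nonzero by (Q5). All commutators among $T$ and the members of $\bb$
are scalars, so by Lemma~\ref{lem:an} these operators preserve $E$.
Consider the graph
\[G=\{(\psi,T\psi)\,|\,\psi\in E\}\subseteq\h\oplus\h.\]

Fix $A\in\bb$, and let $A$ and $U(t)=e^{it\bar A}$ act diagonally on
pairs of vectors. Then $AG\subseteq G$, and $G$ consists of analytic
vectors for $A$. For $v\in G$ and $w\in G^\perp$, the function
$g(t)=\langle w,U(t)v\rangle$ has derivatives
\[g^{(k)}(t)=i^k\langle w,U(t)A^kv\rangle.\]
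By (\ref{eq:an}) they are bounded, uniformly in $t$, by
$\|w\|MC^k\,k!$, so $g$ is real-analytic on $\R$. They all vanish at
$t=0$, because $A^kv\in G$. Therefore $g\equiv0$. Thus the closure of
$G$ is invariant under $U(t)$ and $U(t)^*=U(-t)$, and the orthogonal
projection $\Pi$ onto it commutes with $U(t)$.

Write $\Pi$ as a $2\times2$ matrix of bounded operators on $\h$. Its
entries commute with $e^{it\bar A}$ for every $A\in\bb$ and $t\in\R$,
so by (Q4) they are scalars. Since $G\neq\{0\}$, some row
$(\alpha,\beta)$ of $\Pi$ is nonzero. For any $\phi\in D$, the symmetry
of $T$ says that $(T\phi,-\phi)$ is orthogonal to $G$, and so is
annihilated by $\Pi$. Hence $\alpha T\phi=\beta\phi$ for all
$\phi\in D$. This forces $\alpha\neq0$, and $T=(\beta/\alpha)I$.\eop

\ms

We can now prove the main result, which is \cite[Thm.~4]{Go}.

\begin{thm}[Strong No-Go Theorem]
For every $n\geq1$, the Poisson algebra $P$ admits no quantization.
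\label{thm:strong}
\end{thm}

\noi{\it Proof.} Given a quantization $\q$, set
$T=\q(p^2)-\q(p)^2\in\Op(D)$. If $z$ is any of the $2n$ coordinates,
then $\lambda=\{p,z\}$ is a constant and $\{p^2,z\}=2\lambda p$. So by
(Q1) and (Q2),
\[\frac{i}{\hbar}[\q(p^2),\q(z)]=2\lambda\,\q(p)
=\frac{i}{\hbar}[\q(p)^2,\q(z)].\]
Thus $T$ commutes with $\bb$. By Proposition~\ref{prop:schur} it is a
scalar, contrary to Theorem~\ref{thm:weak}.\eop


\section{Discussion}

The proof uses less than the axioms provide. Condition (Q3) is needed
only for the $2n$ coordinates, and (Q5) only to ensure that
$E\neq\{0\}$. Theorem~\ref{thm:strong} therefore remains true if $D$
contains just one nonzero vector which is analytic for each member of
$\bb$. At no point are the Weyl relations for the groups $e^{it\bar A}$
required.

The two expressions for $\q(p^2q^2)$ in \S3 are familiar. The first is
the Weyl ordering in McCoy's form \cite{Mc}, and the second is the
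Born-Jordan ordering \cite{BJ}. That they differ is well known, and
$p^2q^2$ is also the monomial at which Groenewold found his
contradiction. Kauffmann \cite{Ka} and de~Gosson \cite{dG} showed that
the Born-Jordan ordering follows from Dirac's rule for brackets of
functions of $p$ with functions of $q$. De~Gosson, whose axioms
prescribe the quantization of all powers of $q$ and of $p$, remarks
that this leads to a proof of the no-go theorem, since the Born-Jordan
ordering violates the full Dirac rule. This is the closest antecedent
of \S3 known to us. The simplification here is that one squaring rule
yields \emph{both} orderings through the single formula
(\ref{eq:rule}), and that their difference is a double commutator which
(Q1) evaluates at once.

The statement of Proposition~\ref{prop:schur} is not new. It is
implicit in the proof of \cite[Prop.~3]{Go}, and appears for general
finite-dimensional Lie algebras in \cite[\S2]{GG}. The idea of applying
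a Schur lemma to a difference such as $\q(p^2)-\q(p)^2$, restricted to
analytic vectors, is taken from \cite{Go}. Lemma~\ref{lem:an} replaces
the appeal made there to \cite[Prop.~1]{FS}. The analytic continuation
in \S4 is a standard device in the theory of analytic vectors
\cite{Ne}, and the matrix $\Pi$ is the characteristic matrix of
Von~Neumann and Stone \cite{St}. Applying the former directly to the
graph of $T$ is what makes Nelson's theorem, the lemmas on closures, and
the integration of $\q({\rm h}(2n))$ unnecessary.

We have not considered the other problem solved in \cite{Go}, the
determination of the largest quantizable Lie subalgebras of $P$ when
$n=1$.


\end{document}
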